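\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\title[The complete blowup profile]{The complete blowup profile of a solution to the semilinear heat equation and of all its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu=\Delta u+|u|^{p-1}u$ with $p>1$. Duong, Ghoul and Zaag constructed a solution whose final blowup profile can be differentiated once. We show that the profile can be differentiated any number of times at every blowup point of ODE type, in all the directions where it is determined. For subcritical $p$, this covers every blowup point of every solution. For the stable profile, we find
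$$u(x,T)^{p-1}=\frac{4p}{(p-1)^2|x|^2}\Big[L+\Big(1-\frac{(N+4)(p-1)}{2p}\Big)\ln L+\cdots\Big],\qquad L=2|\ln|x||,$$
together with all the following terms. They come from an explicit space-time series which depends on one symmetric matrix. This series diverges, but a partial sum of it gives $u$ with a relative error $O((|x|^2+T-t)^{1/2-\delta})$, with matching bounds for all space derivatives. We also prove a universal gradient bound with the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+|u|^{p-1}u,\qquad p>1,
\end{equation}
for a real function $u$ of $x\in\R^N$ and $t\in[0,T)$. The Cauchy problem is locally well posed in $L^\infty$. If the maximal time $T$ is finite, then $u$ is unbounded, and $a$ is a blowup point when $u$ is unbounded in each neighborhood of $(a,T)$. We refer to \cite{QS} for the general theory. We place the blowup point at the origin and write
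$$\tau=T-t,\quad s=-\ln\tau,\quad r=\sqrt{|x|^2+\tau},\quad \kappa=(p-1)^{-\frac1{p-1}},\quad\gamma=\frac p{p-1},\quad b=\frac{(p-1)^2}{4p}.$$
We say that the blowup point is \emph{of ODE type} if
\begin{equation}\label{H}
|u|\le C_0\tau^{-\frac1{p-1}}\text{ near }(0,T),\qquad w(y,s):=\tau^{\frac1{p-1}}u(y\sqrt\tau,t)\to\kappa\text{ locally uniformly as }s\to\infty.
\end{equation}
When $(N-2)p<N+2$, every blowup point of every solution of the Cauchy problem is of ODE type, up to the sign of $u$. This is due to Giga and Kohn \cite{GK1,GK2,GK3} and to Giga, Matsui and Sasayama \cite{GMS}.

The possible leading order behaviors at such a point were classified by Filippas, Kohn and Liu \cite{FK,FL} and by Herrero and Vel\'azquez \cite{HV,V1,V2}. The stable one, constructed in \cite{BK,MZ1}, has the intermediate and final profiles
$$\varphi_0(\zeta)=(p-1+b|\zeta|^2)^{-\frac1{p-1}},\quad\zeta=\frac x{\sqrt{\tau s}},\qquad\text{and}\qquad u^*(x)=\Big[\frac L{b|x|^2}\Big]^{\frac1{p-1}},\quad L=2|\ln|x||.$$
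Duong, Ghoul and Zaag \cite{DGZ} asked whether these profiles can be differentiated. They constructed a solution such that
\begin{equation}\label{dgz}
\|w-\varphi_0(\zeta)\|_{L^\infty}\le\frac{C\ln s}s,\qquad\Big\|\nabla_yw-\frac{\nabla\varphi_0(\zeta)}{\sqrt s}\Big\|_{L^\infty}\le\frac{C\ln s}s,\qquad\nabla u(x,T)\sim\nabla u^*(x).
\end{equation}

Two kinds of refinements are known. Those of the first kind keep an explicit profile, and their errors are logarithmic. See Merle and Zaag \cite{MZ3} for uniform bounds on $w$ and its derivatives, Souplet \cite{So} for radially decreasing solutions, and Boughrara \cite{Bo}. Higher order terms have been computed formally, for instance in \cite{Do,FKW}. The refinements of the second kind gain a power of $r$, but their profile is another solution of \eqref{eq}, which is not explicit. This approach is due to Fermanian Kammerer and Zaag \cite{FZ}. Nguyen and Zaag \cite{NZ} showed, for subcritical $p$, that a family of solutions indexed by a symmetric matrix is enough; see also \cite{GNZ} for non-isolated blowup points. In a related problem, Bamler and Lai \cite{BL} showed that one matrix determines an ancient cylindrical mean curvature flow with dominant quadratic mode to every polynomial order in the rescaled time.

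Here we obtain a profile which is explicit, gains a power of $r$, and can be differentiated any number of times. We assume nothing but \eqref{H}. The profile is best described through the function
$$v=\frac{u^{1-p}}{p-1},\qquad\text{so that}\qquad u=\kappa v^{-\frac1{p-1}},$$
by writing the time as a function of $x$ and $v$. Given $1\le n\le N$, put $x'=(x_1,\dots,x_n)$ and $\nu=\frac{n+4}{2\gamma}$. For small $v>0$, define $\ell\sim|\ln v|$ and $z\in\R^n$ by
\begin{equation}\label{lz}
v=\ell^{-\nu}e^{-\ell},\qquad z=\frac{x'}{\sqrt{4\gamma\ell v}}.
\end{equation}
We will see that the ansatz $\tau=v(1-F(z,\ell))$ turns \eqref{eq} into
\begin{equation}\label{eqF}
DF+\frac{\Delta F}{4\gamma\ell}+(D-\gamma)\frac{|\nabla F|^2}{4\gamma\ell(1-DF)}=0,\qquad D=1-E+\frac{E-\ell\partial_\ell}{\ell+\nu},\quad E=\frac12z\cdot\nabla.
\end{equation}

\begin{proposition}[The series]\label{series}
Let $B$ be a real symmetric $n\times n$ matrix.
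\begin{itemize}
\item[(i)] Equation \eqref{eqF} has a unique formal solution $\sum_{k\ge0}\ell^{-k}F_k(z)$ whose coefficients are even polynomials, with $F_0=|z|^2$ and $F_1=Bz\cdot z-\frac n{2\gamma}$. It is computed by \eqref{rS}--\eqref{rF} below.
\item[(ii)] There are $\varrho>1$ and $\mu<2$ such that $\sup_{|z|\le\varrho}|\partial^\alpha F_k|\le C_\alpha\mu^kk!$ for all $\alpha$ and $k$.
\item[(iii)] The series diverges factorially: $\limsup_k(|F_k(z)|/k!)^{1/k}>0$ for almost every $z$.
\end{itemize}
\end{proposition}

We stop the series at $k\approx\ell/2$. Fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The profile $V_{n,B}(x',t)$ is the unique small solution $v$, with $|z|\le\varrho$, of
\begin{equation}\label{defV}
\tau=v\big(1-\cF(z,\ell)\big),\qquad\cF(z,\ell)=\sum_{k\ge0}\chi\Big(k-\frac\ell2\Big)\frac{F_k(z)}{\ell^k},
\end{equation}
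and $V_{n,B}(0,T)=0$. This is our main result.

\begin{theorem}[The profile at an arbitrary blowup point of ODE type]\label{main}
Let $N\ge1$ and $p>1$. Let $u$ be a classical solution of \eqref{eq} for $(x,t)$ near $(0,T)$, $t<T$, which satisfies \eqref{H}. Then $u\to+\infty$ as $r\to0$, the functions $v$ and $\nabla v$ extend continuously to $t=T$ near the origin, and the following holds.
\begin{itemize}
\item[(i)] (Gradient bound)
\begin{equation}\label{grad}
\limsup_{r\to0}\frac{|\nabla u|^2\ln u}{u^{p+1}}\le\frac1{p(p-1)}.
\end{equation}
\item[(ii)] (Profile) Either $|v-\tau|+|\nabla v|=O(r^m)$ for every $m$, or there is a triple $(m,P,V)$ of one of the two forms
\begin{itemize}
\item[(a)] $m=2$, $P=|x'|^2$ and $V=V_{n,B}(x',t)$, for some $n$ and $B$, after a rotation;
\item[(b)] $m\ge4$ is even, $P\ge0$ is a nonzero homogeneous polynomial of degree $m$, and $V$ is the polynomial $\tau+e^{-\tau\Delta}P$;
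\end{itemize}
such that, for every $\delta>0$, as $r\to0$ with $t\le T$,
\begin{equation}\label{est1}
|v-V|+r^{3/2}|\nabla(v-V)|=O(r^{m+1-\delta}).
\end{equation}
Moreover, for every multi-index $\alpha$ and every $c>0$,
\begin{equation}\label{est2}
\partial_x^\alpha(v-V)=O(r^{m+1-|\alpha|-\delta})\quad\text{in the region }\tau+P(x)\ge cr^m.
\end{equation}
\end{itemize}
\end{theorem}

If $P>0$ outside the origin, the region in \eqref{est2} is a full neighborhood of $(0,T)$ in $\{t\le T\}$ for small $c$. For the stable profile, we obtain the following in the original variables.

\begin{theorem}[The stable profile]\label{stable}
Assume that case (a) holds with $n=N$, so that $\nu=\frac{(N+4)(p-1)}{2p}$. Then, for all $\alpha$ and $\delta>0$,
\begin{equation}\label{estu}
\partial_x^\alpha\big(u-\kappa V_{N,B}^{-\frac1{p-1}}\big)=O\big(r^{-\frac2{p-1}-|\alpha|+1-\delta}\big).
\end{equation}
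\begin{itemize}
\item[(i)] (Intermediate profile) For every $\alpha$, small $R$ and large $s$,
\begin{equation}\label{inter}
\sup_{|x|\le R}\Big|\partial_\zeta^\alpha\Big(w-\varphi_0(\zeta)-\frac{\nu\ln s}{2s}\,\zeta\cdot\nabla\varphi_0(\zeta)\Big)\Big|\le\frac{C}s.
\end{equation}
\item[(ii)] (Final profile) Let $\theta=x/|x|$ and $\tilde B=(\ln4\gamma+\frac N{2\gamma})I-B$. There are polynomials $c_{ij}$, depending only on $N$, $p$ and $B$, with $c_{00}=\tilde B\theta\cdot\theta$, such that for every $K\ge1$,
\begin{equation}\label{final}
b|x|^2u(x,T)^{p-1}=L+(1-\nu)\ln L+\sum_{i+j<K}c_{ij}(\theta)\frac{((1-\nu)\ln L)^i}{L^{i+j}}+\mathcal E_K(x),
\end{equation}
where $\partial^\alpha\mathcal E_K=O(|x|^{-|\alpha|}(\ln L/L)^K)$ for all $\alpha$. In particular,
\begin{equation}\label{finalgrad}
\nabla u(x,T)=-\frac{2u^*(x)}{(p-1)|x|}\Big[\theta+\frac{(1-\nu)\ln L+p\tilde B\theta\cdot\theta+p-1}{(p-1)L}\,\theta-\frac{\tilde B\theta}L+O\Big(\frac{\ln^2L}{L^2}\Big)\Big].
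\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \eqref{dgz}]
Theorem \ref{stable} applies to the solution of \cite{DGZ}, and to any other solution with \eqref{H} and the final profile $u^*$. Since $\nu>0$, the first error in \eqref{dgz} cannot be improved for any of them. The second can: near the origin, its exact order is $s^{-3/2}\ln s$. Note also that $\ln L$ disappears from \eqref{final} to all orders exactly when $p=\frac{N+4}{N+2}$.
\end{remark}

\begin{remark}[Optimality]
In case (a), $v(x,T)\sim|x|^2/(4\gamma L)$ and $|\nabla v(x,T)|\sim|x|/(2\gamma L)$ along $\R^n\times\{0\}$. Hence \eqref{grad} is an equality in this case.

The exponent $m+1=3$ cannot be increased in general. Take a radial solution which blows up on a sphere with the logarithmic profile, as constructed in \cite{DNZ}. Place its center at $(-a,0,\dots,0)$, where $a$ is the radius. Then $n=1$ and $(x_1+a)\partial_2v=x_2\partial_1v$. At $t=T$ and $x=(x_1,x_1,0,\dots,0)$, this gives $\partial_2(v-V)=\partial_2v\asymp r^2/|\ln r|$. We do not prove that the exponent is attained when $n=N$.
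\end{remark}

\begin{remark}[Scope]
At leading order, the list of cases in Theorem \ref{main} is the known classification, and $B$ plays the role of the matrix of \cite{FZ,NZ}. The new points are the series, the estimates and the bound \eqref{grad}. In the directions where $P$ vanishes, \eqref{est1} gives no equivalent of $u(x,T)$, and there may be other blowup points. Blowup which is not of ODE type is not considered.
\end{remark}

Throughout, $c$ and $C$ denote positive constants which may depend on $u$ and on the parameters $\alpha$, $\delta$, $B$, $m$. We write $\cC_R=\{|x|\le R,\ 0<\tau\le R^2\}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$.

\section{Mathematical setting}

Where $u>0$, equation \eqref{eq} is equivalent to
\begin{equation}\label{eqv}
v_t=\Delta v-\gamma\frac{|\nabla v|^2}v-1.
\end{equation}

\emph{The linearized operator.} Put
$$\cP f=f_t-\Delta f+2\gamma\frac{\nabla v}v\cdot\nabla f-\gamma\frac{|\nabla v|^2}{v^2}f,\qquad\psi=-v_t,\qquad X=\nabla v_e-v_e\frac{\nabla v}v,$$
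where $v_e$ is the derivative along a unit vector $e$. Then $\cP\psi=\cP v_e=0$ and $\cP v=-1$. A direct computation gives
\begin{gather}
\cP v_{ee}=-\frac{2\gamma}v|X|^2,\qquad\cP\Big(\frac{v_e^2}v\Big)=\frac{v_e^2}{v^2}-\frac2v|X|^2,\label{Pid}\\
\cP(\psi f)=\psi(f_t-\Delta f)+2\Big(\gamma\psi\frac{\nabla v}v-\nabla\psi\Big)\cdot\nabla f.\label{Ppsi}
\end{gather}

\emph{Using $v$ as a variable.} Let $g(x,v)$ be smooth with $g_v<1$, and let $\nabla g$ and $\Delta g$ denote derivatives in $x$ at fixed $v$. Put
$$\eta(x,t)=v(x,t)-\tau-g(x,v(x,t)),\qquad\xi=\frac{\nabla g}{1-g_v}.$$
Then $\nabla\eta=(1-g_v)(\nabla v-\xi)$, and \eqref{eqv} gives
\begin{align}
\eta_t-\Delta\eta&=g_v+\Delta g+2\nabla g_v\cdot\nabla v+\Big(g_{vv}-\gamma\frac{1-g_v}v\Big)|\nabla v|^2\label{eta1}\\
&=\cR[g]+\Big(\frac{2\nabla g_v+g_{vv}(\nabla v+\xi)}{1-g_v}-\gamma\frac{\nabla v+\xi}v\Big)\cdot\nabla\eta,\label{eta2}
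\end{align}
where
$$\cR[g]=g_v+\Delta g+\Big(\partial_v-\frac\gamma v\Big)\frac{|\nabla g|^2}{1-g_v}.$$
Equation \eqref{eta2} has no zero order term, and this will let us follow $\eta$ up to $t=T$. In the variables \eqref{lz}, we have $\partial_v(vF)=DF$. Hence $\cR[vF(z,\ell)]$ is the left-hand side of \eqref{eqF}.

\emph{Similarity variables.} To a function $\eta$ on $\cC_R$, we associate
\begin{equation}\label{phi}
\phi(y,s)=\tau^{-1}\chi_R(x)\eta(x,t),\qquad y=x/\sqrt\tau,\qquad\chi_R(x)=\chi(2|x|/R-1).
\end{equation}
It is defined for $y\in\R^N$ and $s\ge s_0=-2\ln R$, and it solves
$$\phi_s=\cL\phi+f,\qquad\cL=\Delta-\tfrac12y\cdot\nabla+1,\qquad f=(\partial_t-\Delta_x)(\chi_R\eta).$$
In $L^2(e^{-|y|^2/4}dy)$, the operator $\cL$ has the eigenvalues $\lambda_j=1-j/2$, $j\ge0$, with Hermite polynomials of degree $j$ as eigenfunctions. Let $\pi_j$ be the spectral projections and $\pi_{\ge m}=1-\sum_{j<m}\pi_j$. We write
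$$\pi_2\phi=A(s)y\cdot y-2\operatorname{tr}A(s),$$
with $A$ symmetric, and $|A|$ is its Euclidean norm. Finally,
$$\|f\|_m=\sup_y\langle y\rangle^{-m}|f|,\qquad\|\phi\|_m^*=\|\phi\|_m+\|\nabla\phi\|_{m-1},$$
and $O_*(a)$ denotes a function bounded by $Ca\langle y\rangle^C$.

\section{The main steps of the proof, assuming technical results}\label{steps}

Let $u$ be as in Theorem \ref{main}. We first state the technical results. The next two propositions are proved in Section \ref{secflat}.

\begin{proposition}[Flatness]\label{flat}
In some $\cC_R$, we have $u>0$ and $\tau/2\le v\le Cr^2$. Moreover, as $r\to0$,
$$\psi\to1,\qquad\sqrt v\,\nabla\psi\to0,\qquad v^{|\alpha|/2-1}\partial_x^\alpha v\to0\quad(|\alpha|\ge1).$$
\end{proposition}

\begin{proposition}[Gradient bound]\label{sharp}
As $r\to0$, we have $|\nabla v|^2\le(1+o(1))\,v/(\gamma|\ln v|)$.
\end{proposition}

The following one is proved in Section \ref{secseries}, together with Proposition \ref{series}.

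\begin{proposition}[The partial sum]\label{approx}
Uniformly for $|z|\le\varrho$, as $\ell\to\infty$, we have $\cR[v\cF]=O(\sqrt v)$ and
\begin{equation}\label{asym}
\partial_z^\alpha(\ell\partial_\ell)^i\Big(\cF-\sum_{k<K}\ell^{-k}F_k\Big)=O(\ell^{-K})\quad\text{for all }\alpha,i,K.
\end{equation}
\end{proposition}

By \eqref{asym}, the map $v\mapsto v(1-\cF)$ has derivative $1+O(1/\ell)$ at fixed $x'$, and it is negative when $|z|=\varrho$. So \eqref{defV} does define $V=V_{n,B}$. At $v=V$, we have $|z|^2\le1+O(1/\ell)$. The equation and implicit differentiation also give
\begin{equation}\label{Vb}
V\asymp\tau+\frac{|x'|^2}{|\ln V|},\qquad|\partial_x^\alpha V|\le CV^{1-|\alpha|/2}.
\end{equation}

\begin{definition}
A smooth function $\eta$ on $\cC_R$ is \emph{admissible} if $|\eta|\le Cr^2$, $|\nabla\eta|\le Cr$, $|\eta_t|+|\Delta\eta|\le C$ and
$$\eta_t-\Delta\eta=\tau^{-1/2}\beta\cdot\nabla\eta+O(r),\qquad\text{with }|\beta|\le Cs^{-1/3}.$$
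\end{definition}

We replace $\beta$ by $0$ for $|x|\ge R/2$, where $f$ is bounded. Then
\begin{equation}\label{f}
f=\beta\cdot\nabla\phi+O(e^{-s/2}\langle y\rangle).
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}[Semigroup bounds]\label{semi}
For $m\ge1$ and $s>0$,
$$\|e^{s\cL}\pi_{\ge m}f\|_m\le Ce^{\lambda_ms}\|f\|_m,\qquad\|\nabla e^{s\cL}\pi_{\ge m}f\|_{m-1}\le C(1+s^{-1/2})e^{\lambda_ms}\|f\|_{m-1}.$$
\end{lemma}

\begin{lemma}[Fast or slow decay]\label{alt}
If $\eta$ is admissible, one of the following holds:
\begin{itemize}
\item[(F)] $\|\phi\|_3^*=O(e^{-\lambda s})$ for every $\lambda<\frac12$;
\item[(S)] for some $\lambda<\frac12$ and all large $s$, $|A|\ge e^{-\lambda s}$ and $\|\phi-\pi_2\phi\|_3^*\le Cs^{-1/3}|A|$.
\end{itemize}
\end{lemma}

We return to the original variables by the following observation. If $\eta_t$ is bounded and $m\ge2$, then
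\begin{equation}\label{back}
\|\phi\|_m=O(e^{(\lambda_m+\delta)s})\text{ for all }\delta>0\quad\Longrightarrow\quad\eta=O(r^{m-\delta})\text{ for all }\delta>0.
\end{equation}
Indeed, the hypothesis gives $|\eta|\le Cr^m\tau^{-\delta}$ for $|x|\le R/2$. This is enough where $\tau\ge|x|^m$, and over the remaining time $\eta$ changes by $O(|x|^m)$.

The function $v-\tau$ is admissible, with $\beta=-\gamma\sqrt\tau\,\nabla v/v$. In fact $\beta=O(s^{-1/2})$, by Proposition \ref{sharp} and because $v|\ln v|\ge c\tau s$. Let $q$ be the function associated with $v-\tau$ by \eqref{phi}. Its source term is
\begin{equation}\label{fq}
f=-\gamma\frac{|\nabla q|^2}{1+q}\ \text{ for }|x|\le\frac R2\ \Big(\text{where }1+q\ge\frac12\Big),\qquad f=O(1)\ \text{ everywhere}.
\end{equation}
We treat the two cases of Lemma \ref{alt} for $q$ separately.

\subsection{The slow case}

Assume that $q$ satisfies (S). We first recover the leading term, which is known from \cite{FL,V2} for solutions on $\R^N$.

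\begin{proposition}[Leading term]\label{lead}
After a rotation, there is $n\in\{1,\dots,N\}$ such that
$$\Big\|q-\frac{|y'|^2-2n}{4\gamma s}\Big\|_3^*=O(s^{-4/3}).$$
\end{proposition}

\begin{proof}
By \eqref{H} and dominated convergence, $A\to0$. By \eqref{fq} and (S),
$$A'=-4\gamma A^2+O\big((s^{-1/3}+|A|)|A|^2\big).$$
The eigenvalues $a_1\le\dots\le a_N$ of $A$ are locally Lipschitz. By Weyl's inequality, they satisfy $a_i'=-4\gamma a_i^2$ almost everywhere, up to the same error. Since $|A|^2\asymp a_1^2+a_N^2>0$, the sum $a_1+a_N$ decreases strictly to $0$ for large $s$. So it is positive, and $|A|\asymp a_N$. It follows that $a_N\sim1/(4\gamma s)$.

Thus $\tilde A=4\gamma sA$ is bounded, and $s\tilde A'=\tilde A-\tilde A^2+O(s^{-1/3})$. Each eigenvalue is a bounded solution of $sa'=a-a^2+O(s^{-1/3})$. In the time $\ln s$, the equilibria $0$ and $1$ are hyperbolic with exponents $\pm1$, so $a$ tends to one of them at the rate $O(s^{-1/3})$. Hence $s\tilde A'=O(s^{-1/3})$, and $\tilde A=\Pi+O(s^{-1/3})$ for some orthogonal projection $\Pi\ne0$. We choose coordinates such that $\Pi y=(y',0)$, and use (S).
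\end{proof}

When $n<N$, the solution may leave the region $|z|\le\varrho$ where $\cF$ is controlled. We therefore extend $v\cF$. Fix $\varrho_1\in(1,\varrho)$ and a smooth cut-off $\chi_1(z)$, equal to $1$ for $|z|\le\varrho_1$ and supported in $|z|<\varrho$. For a symmetric $n\times n$ matrix $B$, put
$$g=\chi_1(z)\,v\cF(z,\ell)+(1-\chi_1(z))\frac{|x'|^2}{8\gamma|\ln|x'||},\qquad\eta_B=v-\tau-g(x',v).$$
Let $\phi_B$ be given by \eqref{phi}. The optimal constant in Proposition \ref{sharp} allows us to absorb the error of this extension in the drift.

\begin{proposition}[The equation for the error]\label{adm}
For small $R$, the function $\eta_B$ is admissible, with $\beta=-\Pi y/s+O_*(s^{-4/3})$.
\end{proposition}

\begin{proof}
We have $2|\ln|x'||=\ell+(\nu-1)\ln\ell-\ln(4\gamma|z|^2)$. With \eqref{asym}, this shows that $g/v-|z|^2=O(\ln\ell/\ell)$ for $|z|\le\varrho$, and the same holds after applying $\partial_z$ and $\ell\partial_\ell$ any number of times. Therefore, for $|z|\le\varrho$,
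\begin{equation}\label{gb}
|g_v|+v|g_{vv}|+\sqrt{v\ell}\,|\nabla g_v|+|\Delta g|\le\frac{C\ln\ell}\ell,\qquad\nabla_{x'}g=\sqrt{\frac v{\gamma\ell}}\Big(z+O\Big(\frac{\ln\ell}\ell\Big)\Big).
\end{equation}
For $|z|\ge\varrho$, $g$ does not depend on $v$. The required bounds on $\eta_B$ and its derivatives follow. It remains to check the equation.

If $|z|\le\varrho_1$, we use \eqref{eta2}. We have $\cR[g]=O(\sqrt v)=O(r)$. By \eqref{gb} and Proposition \ref{sharp}, the coefficient of $\nabla\eta_B$ is $O((v\ell)^{-1/2})=O((\tau s)^{-1/2})$.

If $|z|>\varrho_1$, let $\hat v\ge v$ be the smallest value for which $|z(x',\hat v)|\le\varrho$, and let $\hat\ell\le\ell$ correspond to $\hat v$. The derivatives of $g$ are the same at $v$ and at $\hat v$. By \eqref{gb} and Proposition \ref{sharp},
$$|\nabla g|\ge(\varrho_1-o(1))\sqrt{\hat v/(\gamma\hat\ell)},\qquad|\nabla v|\le(1+o(1))\sqrt{\hat v/(\gamma\hat\ell)}.$$
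Since $\varrho_1>1$, we get $|\nabla\eta_B|\ge c(\hat v/\hat\ell)^{1/2}$. Then \eqref{eta1} gives
$$|(\partial_t-\Delta)\eta_B|\le C\hat\ell^{-1}\ln\hat\ell\le C\hat v^{-1/2}\hat\ell^{-1/3}|\nabla\eta_B|\le C\tau^{-1/2}s^{-1/3}|\nabla\eta_B|,$$
because $\hat v\ge\tau/2$. So $\eta_B$ is admissible.

The expansion of $\beta$ is trivial for $|y|\ge s^{1/4}$, by the definition of $O_*$. For $|y|\le s^{1/4}$, Proposition \ref{lead} gives $v/\tau=1+q\to1$, hence $\ell=s+O(\ln s)$ and $z\to0$. By that proposition and \eqref{gb}, both $\sqrt\tau\,\nabla v/v$ and $\sqrt\tau\,\xi/v$ equal $\Pi y/(2\gamma s)+O_*(s^{-4/3})$. The other terms in \eqref{eta2} contribute $O(s^{-3/2}\ln s)$ to $\beta$.
\end{proof}

We now cancel the neutral mode by the choice of $B$, following the idea of \cite{FZ,NZ}.

\begin{proposition}[Choice of the matrix]\label{choice}
There is $B$ such that $v-V_{n,B}=O(r^{3-\delta})$ for all $\delta>0$.
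\end{proposition}

\begin{proof}
It suffices to find $B$ such that $\phi_B$ satisfies (F). Indeed, $\eta_B=O(r^{3-\delta})$ then follows from \eqref{back}. Since $V-\tau=g(x',V)$ and $|g_v|\le\frac12$, we have $|v-V|\le2|\eta_B|$.

If $\phi_B$ satisfies (S), then by \eqref{f} and Proposition \ref{adm} its matrix $A$ solves
\begin{equation}\label{odeA}
A'=-\frac{\Pi A+A\Pi}s+O(s^{-4/3}|A|).
\end{equation}
In particular, $(\ln|A|)'\ge-2/s-Cs^{-4/3}$, so that $|A|\ge cs^{-2}$.

For $|y|\le s^{1/4}$, \eqref{asym} gives
$$\frac g\tau=\frac{|y'|^2-2n(1+q)}{4\gamma\ell}+\frac{By'\cdot y'}{4\gamma\ell^2}+\frac{F_2(0)}{\ell^2}+O_*(s^{-3}).$$
Hence, on the whole of $\R^N$ and for some constant $c_B$,
\begin{equation}\label{diffB}
\phi_0=O_*(s^{-4/3}),\qquad\phi_B-\phi_0=-\frac1{s^2}\Big(\frac{By'\cdot y'}{4\gamma}+c_B\Big)+O_*(s^{-5/2}).
\end{equation}

If $\phi_0$ satisfies (F), take $B=0$. Otherwise, split its matrix as $A=A_0+A_1+A_2$, where $A_0=(1-\Pi)A(1-\Pi)$ and $A_2=\Pi A\Pi$. Then \eqref{odeA} reads $(s^iA_i)'=O(s^{i-4/3}|A|)$. Suppose that $A=O(s^{-a})$ with $a>1$. Integrating from infinity gives $A_0,A_1=O(s^{-a-1/3})$. The same bound holds for $A_2$ if $a<\frac53$, while $s^2A_2$ converges if $a>\frac53$. We apply this with $a=\frac54$, $\frac{19}{12}$ and $\frac{23}{12}$ in turn. It follows that $s^2A$ converges to a matrix supported in the upper $n\times n$ block, which we call $B/(4\gamma)$. By \eqref{diffB}, the matrix of $\phi_B$ is $o(s^{-2})$. This excludes (S) for $\phi_B$.
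\end{proof}

\subsection{The fast case}

\begin{proposition}[Polynomial profiles]\label{deg}
Assume that $q$ satisfies (F). Then either $v-\tau=O(r^m)$ for all $m$, or $v-V=O(r^{m+1-\delta})$ for all $\delta>0$, with $(m,P,V)$ as in case (b) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $(I_m)$ be the statement that $\|q\|_m^*=O(e^{(\lambda_m+\delta)s})$ for all $\delta>0$. Then $(I_3)$ is (F). Assume $(I_m)$ for some $m\ge3$. For $|x|\le R/2$, \eqref{fq} gives $|f|\le C\min(1,|\nabla q|^2)\le C|\nabla q|^{\frac{m+1}{m-1}}$. Since $\frac{m+1}{m-1}\lambda_m\le\lambda_{m+1}$, we obtain, for all $\delta>0$,
$$\|f\|_{m+1}\le C\|\nabla q\|_{m-1}^{\frac{m+1}{m-1}}+Ce^{-(m+1)s/2}\le Ce^{(\lambda_{m+1}+\delta)s}.$$
Thus $e^{-\lambda_js}\pi_jq$ converges for $j\le m$. By $(I_m)$, the limit is $0$ if $j<m$. Call it $h$ if $j=m$. Duhamel's formula and Lemma \ref{semi} give
\begin{equation}\label{qh}
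\|q-e^{\lambda_ms}h\|_{m+1}=O(e^{(\lambda_{m+1}+\delta)s}).
\end{equation}

If $h\ne0$, let $P$ be its part of degree $m$. Then $\tau^{m/2}h(x/\sqrt\tau)=e^{-\tau\Delta}P$, and \eqref{back} gives $v-V=O(r^{m+1-\delta})$. As $v\ge0$ at $t=T$, we have $P\ge0$, and $m$ is even.

If $h=0$, we use $\|f\|_m\le Cs^{-1/2}\|\nabla q\|_m+Ce^{-ms/2}$. The modes $j\le m$ are controlled by \eqref{qh}, so Lemma \ref{semi} gives
$$\|\nabla q(s)\|_m\le Ce^{(\lambda_{m+1}+\delta)s}+C\int_{s_0}^s\big(1+(s-\sigma)^{-\frac12}\big)e^{\lambda_{m+1}(s-\sigma)}\sigma^{-\frac12}\|\nabla q(\sigma)\|_m\,d\sigma.$$
The left-hand side is locally bounded in $s$. Multiply by $e^{-(\lambda_{m+1}+\delta)s}$ and take the supremum over a bounded interval. The part of the integral where $\sigma$ is large is absorbed, and $(I_{m+1})$ follows. If the process never stops, \eqref{back} gives the first alternative.
\end{proof}

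\section{The proof of Theorems \ref{main} and \ref{stable}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{flat}, $u\to+\infty$, $|v_t|\le C$ and $|\nabla v_t|\le C\tau^{-1/2}$. So $v$ and $\nabla v$ extend to $t=T$, and $v$ is smooth up to $t=T$ where it is positive. It suffices to prove the estimates for $t<T$. Item (i) is Proposition \ref{sharp} written in terms of $u$.

Propositions \ref{choice} and \ref{deg} give the alternative of item (ii), with the bound $v-V=O(r^{m+1-\delta})$. If $v-\tau$ vanishes to infinite order, so does $\nabla v$, by interpolation with $|\nabla^2v|\le C$. It remains to estimate the derivatives of $v-V$.

\emph{Proof of \eqref{est2}.} Let $(x_0,t_0)$ be in the region, and let $r_0$ be the corresponding value of $r$. We claim that, for small $\epsilon=\epsilon(c)$ and all $j\ge2$,
\begin{equation}\label{rough}
|\nabla^j(v-V)(x,t_0)|\le C_jr_0^{m-j-\delta}\quad\text{for }|x-x_0|\le\epsilon r_0.
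\end{equation}
On this ball, the Landau--Kolmogorov inequality then gives
$$r_0^i|\nabla^i(v-V)|\le Cr_0^{(m+1-\delta)(1-i/j)+(m-\delta)i/j},$$
and \eqref{est2} follows by taking $j$ large.

In case (a), \eqref{Vb} shows that $V\ge c'r_0^2/|\ln r_0|$ on the ball, hence $v\asymp V$ there. Then \eqref{rough} follows from \eqref{Vb} and Proposition \ref{flat}.

In case (b), $V=\tau+P+O(\tau r^{m-2})$. So $v\ge c'r_0^m$ in the cylinder $|x-x_0|\le2\epsilon r_0$, $0\le t_0-t\le\epsilon^2r_0^2$. There, $\omega=r_0^{-m}(v-\tau)$ is bounded and solves
$$\omega_t-\Delta\omega=-\gamma\frac{|\nabla\omega|^2}{\omega+r_0^{-m}\tau},\qquad\omega+r_0^{-m}\tau\ge c'.$$
Rescale the cylinder by $r_0$. The interior gradient estimate for bounded solutions of $|\omega_t-\Delta\omega|\le C|\nabla\omega|^2$ \cite[Chapter V, \S\S1 and 3]{LSU} bounds $\nabla\omega$. The right-hand side is smooth in $(\omega,\nabla\omega)$, uniformly in $t$ and $r_0$. Differentiating in $x$ and using interior $L^q$ estimates, we bound all the space derivatives of $\omega$. This proves \eqref{rough}.

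\emph{Proof of \eqref{est1}.} We claim that $(v-V)_{ee}\le Cr^{m-2}$ for all unit vectors $e$. In case (a), this follows from \eqref{Vb} and Proposition \ref{flat}. In case (b), it follows from \eqref{est2} where $|x|\le K\sqrt\tau$, for any fixed $K$. By \eqref{Pid}, \eqref{Ppsi} and Proposition \ref{flat}, the bounded function $J=v_{ee}/\psi$ satisfies
$$J_t-\Delta J\le\epsilon\tau^{-1/2}|\nabla J|\quad\text{in }\cC_R,$$
where $\epsilon\to0$ as $R\to0$. For $K$ large and $\epsilon$ small, $|x|^{m-2}-|x|^{m-3}\sqrt\tau$ is a supersolution in $\{K\sqrt\tau\le|x|\le R\}$, since its time derivative is $|x|^{m-3}/(2\sqrt\tau)$. A multiple of it dominates $J$ on the parabolic boundary. The claim follows by comparison.

Now apply Taylor's formula to $v-V$ in the direction opposite to its gradient, with the step $r^{3/2}$. It gives $r^{3/2}|\nabla(v-V)|\le Cr^{m+1-\delta}+Cr^{m-2}r^3$.
\end{proof}

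\begin{proof}[Proof of Theorem \ref{stable}]
Here $cr^2/|\ln r|\le V\le Cr^2$, so \eqref{estu} follows from \eqref{est2} and \eqref{Vb}.

(i) Fix $\alpha$ and a large $K$. If $|\zeta|\ge s^K$, then $v/\tau\ge c|\zeta|^2$, and Proposition \ref{flat} gives
$$|\partial_\zeta^\alpha w|\le Cs^{|\alpha|/2}(v/\tau)^{-\frac1{p-1}-\frac{|\alpha|}2}\le C/s.$$
The terms containing $\varphi_0$ obey the same bound.

If $|\zeta|\le s^K$, then by \eqref{estu} we may replace $w$ by $\kappa W^{-1/(p-1)}$, where $W=V/\tau$. We have $\ell+\nu\ln\ell=s-\ln W$ and $\ln W=O(\ln s)$, so
$$\frac s\ell=1+\frac{\nu\ln s+\ln W}s+O\Big(\frac{\ln^2s}{s^2}\Big).$$
Since $W|z|^2=s|\zeta|^2/(4\gamma\ell)$, we have $W\asymp\langle\zeta\rangle^2$, and \eqref{defV} takes the form
$$W=W_0+\frac{\mathcal N(\zeta,W,s)}s,\qquad W_0=1+\Big(1+\frac{\nu\ln s}s\Big)\frac{|\zeta|^2}{4\gamma}.$$
By \eqref{asym}, $|\partial_\zeta^{\alpha'}(W\partial_W)^i\mathcal N|\le C\langle\zeta\rangle^{2-|\alpha'|}\ln(2+|\zeta|)$ for all $\alpha'$ and $i$. By implicit differentiation, $W/W_0-1$ and all its derivatives in $\zeta$ are $O(s^{-1}\ln(2+|\zeta|))$. The function $\kappa W_0^{-1/(p-1)}=\varphi_0(\zeta\sqrt{1+\nu\ln s/s})$ and its derivatives decay like powers of $|\zeta|$, which absorbs the logarithm. Expanding this function in $\ln s/s$ gives \eqref{inter}.

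(ii) We have $b|x|^2u^{p-1}=|x|^2/(4\gamma v)$, and by \eqref{est2} we may replace $v$ by $V$. At $t=T$, \eqref{defV} reads $\cF(z,\ell)=1$. By \eqref{asym} and the implicit function theorem, this means
$$|z|^2=Z(\theta,\ell)\sim1+\sum_{k\ge1}Z_k(\theta)\ell^{-k},\qquad Z_1=\frac N{2\gamma}-B\theta\cdot\theta.$$
The $Z_k$ are polynomials, and the expansion can be differentiated in $\theta$ and $\ln\ell$. By \eqref{lz},
$$\frac{|x|^2}{4\gamma V}=\ell Z,\qquad\ell=L+(1-\nu)\ln\ell+\ln(4\gamma Z).$$
Put $h=(1-\nu)\ln L/L$ and $\ell=L+(1-\nu)\ln L+a$. The last equation becomes
$$a=(1-\nu)\ln(1+h+a/L)+\ln(4\gamma Z),\qquad\ell^{-1}=L^{-1}(1+h+a/L)^{-1}.$$
Truncating $Z$ at the order $K+1$ changes $a$ and $\ell Z$ by $O(L^{-K})$, together with their derivatives in $(\theta,L)$. After this truncation, the implicit function theorem shows that $a$ and $\ell(Z-1)$ are smooth functions of $(\theta,h,1/L)$ near $h=1/L=0$. Their values there are $\ln4\gamma$ and $Z_1$, and their Taylor coefficients are polynomials in $\theta$. Taylor's formula gives \eqref{final}.

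Finally, let $\Lambda$ be the left-hand side of \eqref{final}. Then
$$\nabla u=\frac u{p-1}\Big(\frac{\nabla\Lambda}\Lambda-\frac{2\theta}{|x|}\Big),\qquad\nabla\Lambda=\frac2{|x|}\Big(\tilde B\theta-(1+\tilde B\theta\cdot\theta)\theta+O\Big(\frac{\ln L}L\Big)\Big),$$
and $u=u^*(\Lambda/L)^{1/(p-1)}$. This gives \eqref{finalgrad}.
\end{proof}

\section{Flatness and the gradient bound}\label{secflat}

In this section, $T=0$. For subcritical $p$, flatness is the uniform ODE behavior which Merle and Zaag \cite{MZ2,MZ4} deduced from their Liouville theorem. We follow the same strategy, with a more restricted Liouville theorem which has a short proof for all $p$. Put
$$\Phi=\frac{|\nabla v|^2}v+|\nabla^2v|,\qquad\epsilon_0=\frac1{2(N+\gamma)}.$$
By \eqref{eqv}, $\Phi\le\epsilon_0$ implies $\frac12\le\psi\le\frac32$ and $|\nabla\sqrt v|\le\frac14$.

\begin{lemma}[Liouville property]\label{liou}
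A positive solution of \eqref{eqv} on $\R^N\times(-\infty,0)$ with $\Phi\le\epsilon_0$ does not depend on $x$.
\end{lemma}

\begin{proof}
Fix $e$, and suppose that $a=\sup v_{ee}/\psi>0$. Take a maximizing sequence. Translate its points to $(0,0)$, and rescale by $v\mapsto\lambda^{-2}v(\lambda x,\lambda^2t)$ so that $v(0,0)=1$. By the bounds on $\psi$ and $\nabla\sqrt v$, a subsequence converges smoothly on compact subsets of $\R^N\times(-\infty,0)$ and of $\{|x|<2\}\times(-\infty,0]$.

For the limit, $J=v_{ee}-a\psi$ is nonpositive and vanishes at $(0,0)$, and $\cP J=-2\gamma|X|^2/v\le0$. By the strong maximum principle, $J\equiv0$. Hence $X=v\nabla(\ln v)_e\equiv0$, so $\ln v$ is affine in the direction $e$. As $v$ grows at most quadratically, $v_e\equiv0$. This contradicts $v_{ee}=a\psi>0$. So the original $v$ is concave in $x$. Being positive, it is constant in $x$.
\end{proof}

The next lemma is a variant of the nondegeneracy theorem of \cite{GK3}.

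\begin{lemma}[No blowup]\label{nobu}
Given $C_0$, there are $R_1$ and $C_1$ with the following property. If $U$ solves \eqref{eq} for $|x|\le R_1$ and $-1\le t<0$, with $|U|\le C_0|t|^{-\frac1{p-1}}$ and $|U(\cdot,-1)|\le a_0:=\kappa(3/2)^{-\frac1{p-1}}$, then $|U(0,t)|\le C_1$.
\end{lemma}

\begin{proof}
The function $|U|$ is a subsolution of $Z_t-\Delta Z=\min(Z,C_0|t|^{-1/(p-1)})^p$. This nonlinearity has the Lipschitz constant $K/|t|$ on $Z\ge0$, where $K=pC_0^{p-1}$. Fix an integer $k\ge2+K+\frac1{p-1}$, and put $Y=|x|^2/|t|$ and $\Psi=|t|Y^k$. Then
$$\Psi_t-\Delta\Psi-K\Psi/|t|\ge Y^k-2k(2k+N-2)Y^{k-1}\ge-C_2.$$
Let $\epsilon=C_0R_1^{-2k}$, and let $a(t)$ solve $a'=a^p+C_2\epsilon$ with $a(-1)=a_0$. For large $R_1$, $a$ is bounded on $[-1,0]$. The function $a+\epsilon\Psi$ is a supersolution which dominates $|U|$ on the parabolic boundary. So $|U(0,t)|\le a(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
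By \eqref{H}, the solutions $u_\lambda=\lambda^{2/(p-1)}u(\lambda x,\lambda^2t)$ converge to $\kappa|t|^{-1/(p-1)}$ as $\lambda\to0$, smoothly on compact subsets of $\R^N\times(-\infty,0)$. Fix $0<\epsilon\le\epsilon_0$. We claim that, for small $\lambda$, the solution $u_\lambda$ is positive and satisfies $\Phi<\epsilon$ on
$$\Omega=\{-1\le t<0,\ |x|\le1+|t|^{1/4}\}.$$

Suppose that this fails along $\lambda_j\to0$, and let $v_j$ correspond to $u_{\lambda_j}$. The first time of failure $t_j$ tends to $0$. Before it, $u_{\lambda_j}$ increases with $t$ in $\Omega$, so it is still positive at time $t_j$. Hence $\Phi=\epsilon$ at some $(x_j,t_j)\in\Omega$. Let $d_j=v_j(x_j,t_j)$. For fixed $t<0$ and large $j$, we have $d_j\le v_j(x_j,t)\to|t|$. So $d_j\to0$. By \eqref{H}, $|t_j|\le Cd_j$. Consider
$$\tilde v_j(x,t)=d_j^{-1}v_j\big(x_j+\sqrt{d_j}\,x,\ t_j+d_jt\big),$$
and the corresponding rescalings $\tilde u_j$ of $u$. For $t<0$,
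$$|t_j+d_jt|^{1/4}-|t_j|^{1/4}\ge c(t)d_j^{1/4}\gg\sqrt{d_j}.$$
So each compact subset of $\R^N\times(-\infty,0)$ eventually corresponds to a subset of $\Omega\cap\{t<t_j\}$, where $\Phi<\epsilon$. Moreover, $|\tilde v_j(0,t)-1|\le\frac32|t|$ and $|\tilde u_j|\le C_0|t|^{-1/(p-1)}$. A subsequence of $\tilde v_j$ thus converges on these compact sets, and its limit is $1-t$ by Lemma \ref{liou}.

By Lemma \ref{nobu}, applied around each point of the unit ball, $\tilde u_j$ is uniformly bounded for $|x|\le1$ and $-1\le t\le0$. By parabolic regularity, the convergence then holds in $C^2$ near $x=0$ up to $t=0$. This contradicts $\Phi=\epsilon$ at $(0,0)$, and the claim is proved.

Therefore $u>0$ near $(0,0)$, and $\Phi\to0$ and $\psi\to1$ as $r\to0$. Integrating $\psi\ge\frac12$ in time gives $v\ge\tau/2$. Since $v(0,t)\sim\tau$ and $|\nabla\sqrt v|\le\frac14$, we have $v\le Cr^2$. Finally, rescale $v$ as above at any sequence of points tending to $(0,0)$. The rescaled functions converge to $1-t$ uniformly on compact subsets of $\R^N\times(-\infty,0]$, hence smoothly. This gives the remaining limits.
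\end{proof}

The next proof uses a one-sided Hessian estimate in the spirit of Hamilton \cite{Ha}. The gradient bound then follows from the positivity of $v$, as in Glaeser's inequality.

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix $\epsilon\in(0,\frac14)$ and put $Y=v_{ee}-\epsilon v_e^2/v$.

\emph{Step 1: The bound on $Y$.} We work in $\cC_R$, and in this step $o(1)$ refers to $R\to0$. Since $X\cdot e=Y-(1-\epsilon)v_e^2/v$, we have $|X|^2\ge Y^2-2|Y|v_e^2/v$. For small $R$, $4\gamma|Y|\le\epsilon$, and \eqref{Pid} gives
\begin{equation}\label{ric}
\cP Y=-\frac1v\Big[2(\gamma-\epsilon)|X|^2+\epsilon\frac{v_e^2}v\Big]\le-\frac{2(\gamma-\epsilon)}vY^2.
\end{equation}
Let $d=v+(|x|-R/2)_+^4$, and let $d_0>0$ be its infimum on the parabolic boundary of $\cC_R$. For $d<d_0$, put
$$h(d)=\frac1{2(\gamma-2\epsilon)\ln(d_0/d)},\qquad\text{so that}\quad h'=\frac{2(\gamma-2\epsilon)h^2}d.$$
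We claim that $Y<\psi h(d)$ on $\{d<d_0\}$. Otherwise, since $h\to\infty$ as $d\to d_0$, there is a first contact point, which is interior. At this point, $\cP(Y-\psi h)\ge0$ and $h=Y/\psi=o(1)$, which implies $|dh''|\le h'$. By Proposition \ref{flat},
$$d_t=-1+o(1),\quad\Delta d=o(1),\quad\nabla d=o(\sqrt d),\quad|\nabla v|/v+|\nabla\psi|=o(v^{-1/2}).$$
Using \eqref{Ppsi} and $v\le d$, we get
$$\cP(\psi h)\ge-h'\big(1+o(1)\sqrt{d/v}\big)\ge-\frac{2(\gamma-2\epsilon)+o(1)}vh^2.$$
With \eqref{ric}, this gives $\cP(Y-\psi h)\le(-2\epsilon+o(1))h^2/v<0$, a contradiction. We now fix $R=R(\epsilon)$.

\emph{Step 2: The bound on $\nabla v$.} Take $(x,t)$ close to $(0,0)$ with $\nabla v\ne0$. Let $v_0=v(x,t)$ and $e=-\nabla v/|\nabla v|$, and follow the segment $x+\sigma e$, $0\le\sigma\le R/4$. As long as $v_e<0$, we have $Y\le a:=(1+\epsilon)h(v_0)$. So
$$I(\sigma)=v^{-2\epsilon}v_e^2-\frac{2a}{1-2\epsilon}v^{1-2\epsilon}\qquad\text{satisfies}\qquad I'=2v^{-2\epsilon}v_e(Y-a)\ge0.$$
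If $I(0)>0$, then $v_e$ cannot vanish on the segment, and $(v^{1-\epsilon})'\le-(1-\epsilon)\sqrt{I(0)}$. As $v$ stays positive, $I(0)\le Cv_0^{2-2\epsilon}/R^2$. In all cases,
$$|\nabla v(x,t)|^2\le\frac{2av_0}{1-2\epsilon}+\frac{Cv_0^2}{R^2}.$$
Let $r\to0$, and then $\epsilon\to0$.
\end{proof}

\section{Construction and summation of the series}\label{secseries}

\begin{proof}[Proof of Proposition \ref{series}]
Put $S=DF$ and $Q=|\nabla F|^2/(4\gamma\ell(1-S))$. Their coefficients satisfy $S_0=Q_0=0$, and \eqref{eqF} is equivalent to
\begin{align}
S_k&=(1-E)F_k+\sum_{l<k}(-\nu)^{k-1-l}(E+l)F_l,\label{rS}\\
Q_{k+1}&=\frac1{4\gamma}\sum_{l=0}^k\nabla F_l\cdot\nabla F_{k-l}+\sum_{l=1}^kQ_lS_{k+1-l},\label{rQ}\\
(E-1)(F_{k+1}+Q_{k+1})&=\sum_{l\le k}(-\nu)^{k-l}(E+l)(F_l+Q_l)-\gamma Q_{k+1}+\frac{\Delta F_k}{4\gamma}.\label{rF}
\end{align}
Let $f^{(j)}$ be the homogeneous part of degree $2j$ of a polynomial $f$, so that $Ef^{(j)}=jf^{(j)}$.

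\emph{Step 1: Proof of (i).} Given $F_0,\dots,F_k$, these equations determine $S_k$, $Q_{k+1}$ and $F_{k+1}^{(j)}$ for $j\ne1$. They also require that the quadratic part $\Gamma_k$ of the right-hand side of \eqref{rF} vanish. For $k=0$, we find $Q_1=|z|^2/\gamma$, $\Gamma_0=0$ and $F_1^{(0)}=-\frac n{2\gamma}$. For $k=1$, we find
$$S_1=|z|^2-\frac n{2\gamma},\qquad\gamma Q_2=2Bz\cdot z+|z|^2S_1,\qquad\Gamma_1=\Big(\frac{n+4}{2\gamma}-\nu\Big)|z|^2=0.$$
For $k\ge2$, $F_k^{(1)}$ enters $\Gamma_k$ only through $(k+1)F_k^{(1)}-2F_k^{(1)}=(k-1)F_k^{(1)}$. So the condition $\Gamma_k=0$ determines it. This proves (i). By induction, $F_k$, $S_k$ and $Q_k$ have degree at most $2k$ for $k\ge1$.

\emph{Step 2: Norms.} The bound $\mu<2$ is what gives the exponent $3$ in Theorem \ref{main}, and it requires norms adapted to the recursion. For a homogeneous polynomial $H$ of degree $d$, let $|H|_2$ be its norm in $L^2(\mathbb S^{n-1})$. The expansion in spherical harmonics gives
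$$|\Delta H|_2\le d(d+n-2)|H|_2,\qquad|\nabla H|_2\le Cd|H|_2,\qquad\sup_{\mathbb S^{n-1}}|H|\le C(1+d)^{n/2}|H|_2.$$
Let $t_{k,j}=2^{-k}\sum_{i\ge j}\binom ki$ be the probability of at least $j$ heads in $k$ tosses of a fair coin. It is nondecreasing in $k$ and nonincreasing in $j$. Moreover,
$$t_{k,j}t_{l,i}\le t_{k+l,j+i},\qquad2t_{k+1,j}=t_{k,j-1}+t_{k,j},\qquad t_{k,j+1}\le\frac{k-j}{j+1}t_{k,j}\quad(0\le j\le k).$$
Hence, for $0\le j\le k+1$,
\begin{equation}\label{tt}
j(t_{k,j-1}+2t_{k,j}+t_{k,j+1})=2j(t_{k+1,j}+t_{k+1,j+1})\le\min(4j,2k+4)\,t_{k+1,j}.
\end{equation}
For $f$ even of degree at most $2k$, put $[f]_k=\max_{j\le k}|f^{(j)}|_2/t_{k,j}$. Then $[f]_{k+1}\le[f]_k$, and for $1\le l\le k$,
\begin{equation}\label{prod}
[fg]_{k+l}\le Cl^{n+1}[f]_k[g]_l,\qquad[\nabla f\cdot\nabla g]_{k+l}\le Ckl^{n+2}[f]_k[g]_l.
\end{equation}

Let $\mu_0=\max(1,2/\gamma)$. Since $\gamma>1$, we have $\mu_0<2$. Let $M_1=M_2\ge1$ be a bound for $[F_l]_l$ and $[Q_l]_l$, $l=1,2$. For a large $K\ge2\nu$, define
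$$M_{k+1}=(\mu_0k+K\sqrt k)M_k\qquad(k\ge2).$$
Until $K$ is fixed, the constants $C$ do not depend on it. We have $kM_{k-1}\le2M_k$ and $\sum_{l=1}^k\nu^{k-l}M_l\le CM_k$. The ratio $M_{i+1}/(\sqrt i\,M_i)$ increases with $i\ge2$. So, for $2\le l\le\frac{k+1}2$,
$$\frac{M_lM_{k+1-l}}{M_2M_{k-1}}\le\prod_{i=2}^{l-1}\sqrt{\frac i{k-i}}\le\frac{(l-1)!}{\sqrt{(2l-3)!}}\le Cl2^{-l}.$$
It follows that
\begin{equation}\label{conv}
\sum_{l=2}^{k-1}\min(l,k+1-l)^{n+2}M_lM_{k+1-l}+\sum_{l=1}^{k-1}\min(l,k-l)^{n+2}M_lM_{k-l}\le CM_{k-1}.
\end{equation}

\emph{Step 3: Proof of (ii).} We show by induction that $[F_l]_l\le M_l$ and $[Q_l]_l\le M_l$. Assume this for $1\le l\le k$, where $k\ge2$. By \eqref{rS}, we have $[S_l+EF_l]_l\le CM_l$, and so $[S_l]_l\le ClM_l$.

In \eqref{rQ}, we isolate $\frac1{2\gamma}\nabla F_0\cdot\nabla F_k=\frac2\gamma EF_k$ and $Q_1S_k=\frac1\gamma|z|^2S_k$. By \eqref{prod} and \eqref{conv}, the other terms have total norm at most $CM_k+CkM_{k-1}\le CM_k$. Thus
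$$\Big[Q_{k+1}-\frac{2-|z|^2}\gamma EF_k\Big]_{k+1}\le CM_k.$$
In terms of components,
\begin{equation}\label{Qj}
|Q_{k+1}^{(j)}|_2\le M_k\Big(\frac j\gamma(t_{k,j-1}+2t_{k,j})+Ct_{k+1,j}\Big)\le C(1+j)M_kt_{k+1,j}.
\end{equation}
The same bound at the previous index gives $(j+k)|Q_k^{(j)}|_2\le C(1+j)M_kt_{k+1,j}$. In \eqref{rF}, the terms with $l<k$ have total norm at most $CM_k$. Therefore
\begin{equation}\label{comp}
(j-1)(F_{k+1}^{(j)}+Q_{k+1}^{(j)})=kF_k^{(j)}+\frac{\Delta F_k^{(j+1)}}{4\gamma}+O\big((1+j)M_kt_{k+1,j}\big).
\end{equation}
For $j\ne1$, we divide by $j-1$ and use $|\Delta F_k^{(j+1)}|_2\le(2j+2)(2j+n)M_kt_{k,j+1}$. With \eqref{Qj} and \eqref{tt}, this gives
\begin{align*}
|F_{k+1}^{(j)}|_2&\le M_k\Big(\frac{k\,t_{k,j}}{|j-1|}+\frac j\gamma(t_{k,j-1}+2t_{k,j}+t_{k,j+1})+Ct_{k+1,j}\Big)\\
&\le\Big(\frac k{|j-1|}+\frac{\min(4j,2k+4)}\gamma+C\Big)M_kt_{k+1,j}.
\end{align*}
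The last bracket is at most $k+C\sqrt k$ if $j\le1+\sqrt k$, and at most $2k/\gamma+C\sqrt k$ otherwise. So $|F_{k+1}^{(j)}|_2\le M_{k+1}t_{k+1,j}$ for large $K$. In the same way, \eqref{Qj} and \eqref{tt} give $[Q_{k+1}]_{k+1}\le M_{k+1}$.

It remains to bound $F_{k+1}^{(1)}$. If we replace it by $0$, the induction hypothesis holds at the index $k+1$. The estimate of the right-hand side of \eqref{rF} which led to \eqref{comp} then gives $\Gamma_{k+1}=O(M_{k+1})$. By Step 1, the true value satisfies $|F_{k+1}^{(1)}|_2\le CM_{k+1}/k$. Since $t_{k+1,1}\ge\frac12$, this is the desired bound for $k\ge k_0$, where $k_0$ does not depend on $K$. For the finitely many $k<k_0$, it holds once $K$ is large enough. The induction is complete.

We have $M_k\le C\mu_0^kk!\,e^{C\sqrt k}$. Choose $\varrho>1$ and $\mu<2$ with $\mu_0\varrho^2<\mu$. Then (ii) follows, and the same bounds hold for $S_k$ and $Q_k$.

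\emph{Step 4: Proof of (iii).} We look at the terms of top degree. For $k\ge2$, \eqref{rS} and \eqref{rF} give
$$S_k^{(k)}=(1-k)F_k^{(k)}=(k-1+\gamma)Q_k^{(k)},$$
and we also have $S_1^{(1)}=\gamma Q_1^{(1)}$. By \eqref{rQ}, $Q_k^{(k)}=a_k|z|^{2k}$, where $a_1=1/\gamma$ and
$$a_{k+1}=\sum_{l=1}^k(k-l+\gamma)a_la_{k+1-l}\ge\frac k\gamma a_k.$$
So, on each line through the origin, $F_k$ is a polynomial of degree $2k$ whose leading coefficient has modulus at least $(k-1)!\gamma^{-k}$, for $k\ge2$. P\'olya's inequality \cite{AZ} states that a monic polynomial of degree $d$ has modulus at most $\epsilon^d$ on a subset of $\R$ of measure at most $4\epsilon$. Hence the points of the line where $|F_k|\le(k-1)!\gamma^{-k}\epsilon^{2k}$ for all large $k$ form a set of measure at most $4\epsilon$. Letting $\epsilon\to0$ proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Put $c_k=\mu^kk!\,\ell^{-k}$. Since $\mu<2$, the ratio $c_{k+1}/c_k$ stays below a constant less than $1$ for $k\le\ell/2+2$ and large $\ell$. By Stirling's formula,
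\begin{equation}\label{neg}
c_k\le C\ell^C\Big(\frac\mu{2e}\Big)^{\ell/2}\qquad\text{if }|k-\ell/2|\le2.
\end{equation}
Call a function of $(z,\ell)$ \emph{negligible} if it and each of its derivatives have a bound of this form on $|z|\le\varrho$. As $\sqrt v=\ell^{-\nu/2}e^{-\ell/2}$, a negligible function is $O(\sqrt v)$. The terms in which a derivative falls on $\chi$ are negligible. So \eqref{asym} follows from the geometric decay of $c_k$.

Consider the formal series $f=\sum\ell^{-k}f_k$ such that $\sup_{|z|\le\varrho}|\partial^\alpha f_k|\le C_\alpha(1+k)^{C_\alpha}\mu^kk!$ for all $\alpha$. They form an algebra which is stable under $\partial_z$ and $\ell\partial_\ell$, and which contains $F$, $S$, $Q$ and the expansion of $1/(\ell+\nu)$. Put $\Sigma f=\sum\chi(k-\ell/2)\ell^{-k}f_k$. Up to negligible terms, $\Sigma$ commutes with $\partial_z$ and $\ell\partial_\ell$, and it returns the value of $1/(\ell+\nu)$.

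It is also multiplicative up to negligible terms. Indeed, $\Sigma f\,\Sigma g-\Sigma(fg)$ only involves products $f_kg_l\ell^{-k-l}$ with $k,l\le\ell/2+1$ and $k+l\ge\ell/2$. Choose $k'\le k$ and $l'\le l$ with $k'+l'=\lceil\ell/2\rceil$. Then $c_kc_l\le c_{k'}c_{l'}\le c_{k'+l'}$, and \eqref{neg} applies.

We apply $\Sigma$ to the formal equations. Since $\cF=\Sigma F$, we get, up to negligible terms,
$$\Sigma S=D\cF,\qquad(1-\Sigma S)\Sigma Q=\frac{|\nabla\cF|^2}{4\gamma\ell},\qquad\Sigma S+\frac{\Delta\cF}{4\gamma\ell}+(D-\gamma)\Sigma Q=0.$$
As $\Sigma S=O(1/\ell)$, we can eliminate $\Sigma S$ and $\Sigma Q$. This shows that $\cR[v\cF]$ is negligible.
\end{proof}

\appendix
\section{Some linear estimates}

Lemma \ref{semi} is a version of the kernel estimates of Bricmont and Kupiainen \cite{BK}. Lemma \ref{alt} is a version of the alternative of Filippas and Kohn \cite{FK}. We prove them in the norms used here.

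\begin{proof}[Proof of Lemma \ref{semi}]
The projection $\pi_{\ge m}$ is bounded for $\|\cdot\|_m$ and $\|\cdot\|_{m-1}$, so we may assume that $\pi_jf=0$ for $j<m$. Let $h(\cdot,t)=e^{t\Delta}f$. Then
$$e^{s\cL}f(y)=e^sh(x,t),\qquad x=e^{-s/2}y,\quad t=1-e^{-s}.$$
Put $d=|x|+\sqrt{1-t}\asymp e^{-s/2}\langle y\rangle$. Our assumption says that $\partial_x^\alpha h(0,1)=0$ for $|\alpha|<m$. Since $h_t=\Delta h$, Taylor's formula gives $|h|+d|\nabla h|\le C\|f\|_md^m$ for $|x|\le1$ and $t\ge\frac12$. Elsewhere, $d\asymp\langle x\rangle$, and the heat kernel gives $|h|\le C\|f\|_md^m$ and $|\nabla h|\le Ct^{-1/2}\|f\|_{m-1}d^{m-1}$. Both bounds follow, because $\|f\|_m\le\|f\|_{m-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alt}]
Let $a=|A|$, $d=\|\phi-\pi_2\phi\|_3^*$ and $h=a+d$. These functions are bounded, and \eqref{f} gives $\|f\|_2\le Cs^{-1/3}h+Ce^{-s/2}$. We integrate the modes $j=0,1$ from infinity, and apply Lemma \ref{semi} to $\pi_{\ge3}\phi$. This yields $|A'|\le C\|f\|_2$ and
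\begin{equation}\label{duh}
d(s)\le Ce^{-s/2}+C\int_{s_0}^\infty\big(1+|s-\sigma|^{-1/2}\big)e^{-|s-\sigma|/2}\|f(\sigma)\|_2\,d\sigma.
\end{equation}

Suppose that (F) fails. Then $e^{\lambda s}h$ is unbounded for some $\lambda\in(0,\frac12)$. Put
$$\bar h(s)=\sup_{\sigma\ge s_0}e^{-\lambda|s-\sigma|}h(\sigma),$$
and define $\bar a$ from $a$ in the same way. We have $e^{\lambda s}\bar h\to\infty$ and $\bar h(\sigma)\le e^{\lambda|s-\sigma|}\bar h(s)$. So $\|f\|_2\le Cs^{-1/3}\bar h$, and \eqref{duh} gives
\begin{equation}\label{env}
|A'|+d\le Cs^{-1/3}\bar h.
\end{equation}
Since $s^{-1/3}\to0$, it follows that $\bar h\le\bar a+\frac12\bar h+Ce^{-\lambda s}$. Hence $\bar h\le3\bar a$ for large $s$.

The supremum defining $\bar a(s)$ is attained at some $\sigma$, and then $\bar a(\sigma)=a(\sigma)$. Since $e^{\lambda s}\bar a(s)\le Ce^{\lambda\sigma}$, this $\sigma$ tends to infinity with $s$. By \eqref{env}, $|a'(\sigma)|<\lambda a(\sigma)$ for large $s$. If $\sigma\ne s$, moving $\sigma$ towards $s$ would increase $e^{-\lambda|s-\sigma|}a(\sigma)$. So $\sigma=s$, that is, $\bar a(s)=a(s)$. Now (S) follows from \eqref{env} and $e^{\lambda s}\bar h\to\infty$.
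\end{proof}

\end{document}
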